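\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\bT}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Line singularities in three or more parameters]{$L^p$ estimates for bilinear multipliers with line singularities in three or more parameters}
\author{Claude}
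\date{Autonomous unpublished manuscript}

\begin{abstract}
The tensor product of two bilinear Hilbert transforms is unbounded. W. Dai and G. Lu showed that logarithmic decay of the symbol restores the $L^p$ estimates in two parameters, and noted that their method stops there. We treat symbols with a line singularity in each of $n$ parameters and a point singularity in any number of further parameters. Suppose that the symbol decays like the power $-a_i$ of the logarithm of the distance to the $i$-th line. For $n\le3$ diagonal lines, we prove that all such multipliers are bounded in the full Lacey--Thiele range if and only if $a_i+a_j>1$ for all $i\ne j$. For general $n$ we give a sufficient condition, which holds whenever all $a_i\ge3/4$. The main tool is a telescoping inequality that has a favorable sign when the number of parameters is odd. We also obtain the same estimates when the sizes of the symbol at the dyadic scales have bounded sums over antichains.
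\end{abstract}
\maketitle
{\small\noindent{\bf Keywords:} Bilinear Hilbert transform; multi-parameter multipliers; logarithmic decay; telescoping identities.}

\section{Introduction}

For Schwartz functions $f_1,f_2$ on the line, let
\[
BHT(f_1,f_2)(x)=\mathrm{p.v.}\int_\R f_1(x-y)f_2(x+y)\frac{dy}{y}
\]
be their bilinear Hilbert transform. Its symbol jumps across the line $\xi_1=\xi_2$. The basic result is due to M. Lacey and C. Thiele.

\begin{thm}[\cite{LT1,LT2}]
$BHT$ is bounded from $L^{p_1}\times L^{p_2}$ to $L^p$ whenever
\begin{equation}\label{range}
\frac1p=\frac1{p_1}+\frac1{p_2},\qquad 1<p_1,p_2\le\infty,\qquad \frac23<p<\infty .
\end{equation}
\end{thm}

This was extended to general symbols singular along a non-degenerate line in \cite{GN,MTT}. For that class the estimates fail when $p<2/3$ (see \cite{La} and \cite[Remark 1.4]{CDO}). Weak type bounds at $p=2/3$ were recently proved by F. Di Plinio \cite{DP}; see also B. Hu \cite{Hu}. Higher-dimensional operators with a single scale parameter are studied in \cite{DT,FST}.

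We are concerned with several independent scale parameters. Let $1\le n\le d$ and
\[
T_m(f_1,f_2)(x)=\int_{\R^{2d}}m(\xi_1,\xi_2)\hat f_1(\xi_1)\hat f_2(\xi_2)e^{2\pi ix\cdot(\xi_1+\xi_2)}\,d\xi_1d\xi_2 .
\]
Put $\bar\xi_i=(\xi_1^i,\xi_2^i)\in\R^2$ and $[n]=\{1,\dots,n\}$. For $i\le n$, let $\Gamma_i\subset\R^2$ be a non-degenerate line. This means that it is spanned by a vector $(\gamma_1^i,\gamma_2^i)$ for which $\gamma_1^i$, $\gamma_2^i$ and $\gamma_3^i=-\gamma_1^i-\gamma_2^i$ are nonzero. For $i>n$, let $\Gamma_i=\{0\}$. Given a bounded function $w:\Z^n\to[0,\infty)$, we denote by $\Sym(w)$ the class of symbols which satisfy, away from the singular sets,
\begin{equation}\label{symbol}
|\partial_{\bar\xi_1}^{\alpha_1}\cdots\partial_{\bar\xi_d}^{\alpha_d}m|\le w(k_1,\dots,k_n)\prod_{i=1}^d\dist(\bar\xi_i,\Gamma_i)^{-|\alpha_i|},\qquad k_i=\lfloor\log_2\dist(\bar\xi_i,\Gamma_i)\rfloor,
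\end{equation}
for all derivatives up to a sufficiently large order $L$. The main example is
\[
w_a(k)=\prod_{i=1}^n(1+|k_i|)^{-a_i},\qquad a_1,\dots,a_n\ge0.
\]
When $n=d$ and the lines are diagonal, $\Sym(w_a)$ contains a multiple of the symbol of
\[
\mathrm{p.v.}\int_{\R^n}f_1(x-y)f_2(x+y)\prod_{i=1}^n\frac{dy_i}{y_i\,(1+\log^2|y_i|)^{a_i/2}} .
\]

C. Muscalu, J. Pipher, T. Tao and C. Thiele \cite{MPTT1,MPTT2} treated symbols with point singularities only. They also showed, by testing on $e^{ix_1x_2}$, that $BHT\otimes BHT$ is unbounded. The case of one line was studied by P. Silva \cite{S}, and by W. Dai and G. Lu \cite[Theorem 1.3]{DL}, who reached the range \eqref{range} under an integrability condition in the remaining parameters. C. Benea and C. Muscalu \cite{BM} then obtained this range, with no decay, for the tensor product of $BHT$ with any number of paraproducts.

For more than one line, the closest earlier result is \cite[Theorem 1.4]{DL}. It gives the range \eqref{range} for $n=d=2$ and $a=(1+\eps,0)$. Its authors explain that their argument does not extend to $d\ge3$. This leaves the following problem.

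\begin{qu}
How much decay is needed when the symbol is singular along a line in three or more parameters?
\end{qu}

Our main result gives the exact answer for three diagonal lines, and a bound independent of $n$ in general. No decay is assumed in the parameters $i>n$.

\begin{thm}\label{main1}
Let $1\le n\le d$ and $a_1,\dots,a_n\ge0$.

{\rm(i)} Suppose that
\begin{equation}\label{cond}
\sum_{i\in S}a_i>\frac12\Big(|S|-1+\Big\lfloor\frac{|S|}2\Big\rfloor\Big)\qquad\text{for all }S\subset[n]\text{ with }|S|\ge2 .
\end{equation}
If $L=L(d,a)$ is large, then the operators $T_m$, $m\in\Sym(w_a)$, are uniformly bounded from $L^{p_1}(\R^d)\times L^{p_2}(\R^d)$ to $L^p(\R^d)$ for all exponents in \eqref{range}.

{\rm(ii)} Suppose that $\Gamma_1,\dots,\Gamma_n$ are the diagonal and that $a_i+a_j\le1$ for some $i\ne j$. Then for each triple in \eqref{range} there is $m\in\Sym(w_a)$ for which $T_m$ is unbounded.

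For $n\le3$, condition \eqref{cond} is equivalent to $a_i+a_j>1$ for all $i\ne j$. For diagonal lines it is then necessary and sufficient.
\end{thm}

Our second result allows symbols which do not decay at all along monotone paths of scales. Order $\Z^n$ coordinatewise. An antichain is a set of pairwise incomparable points, and we put
\[
\|w\|_{\mathcal A}=\sup_{\mathcal C\text{ antichain}}\ \sum_{k\in\mathcal C}w(k).
\]

\begin{thm}\label{main2}
Let $1\le n\le d$ and let $L=L(d)$ be large. For all exponents in \eqref{range} and all $m\in\Sym(w)$,
\[
\|T_m(f_1,f_2)\|_p\lesssim\|w\|_{\mathcal A}\|f_1\|_{p_1}\|f_2\|_{p_2}.
\]
If $n=2$, the lines are diagonal, and $w$ depends only on $k_1$ or only on $k_1-k_2$, then $\|w\|_{\mathcal A}<\infty$ is also necessary for all these operators to be bounded.
\end{thm}

\begin{rem}
Each theorem contains the two multiplier theorems of \cite{DL} and the tensor product theorem of \cite{BM} quoted above. (The integral condition in \cite[Theorem 1.3]{DL} implies \eqref{symbol} with $w$ constant, by Sobolev embedding on Whitney squares.) For $n=d=2$, the sufficiency of $a_1+a_2>1$ can be deduced from \cite{DL} by splitting the symbol according to which of $|k_1|,|k_2|$ is smaller.

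The new phenomenon begins at $n=3$. Take all $a_i$ equal to $a$. The antichain $k_1+\dots+k_n=0$ shows that Theorem \ref{main2}, which is proved by adding one-parameter estimates, requires $a>1-1/n$. Theorem \ref{main1} lowers this from $2/3$ to the optimal value $1/2$ when $n=3$, and shows that $a=3/4$ is enough for every $n$. For $n\ge4$ we do not know the exact threshold. For $n=4,5$ it lies between $1/2$ and $5/8$.
\end{rem}

To describe the proof of Theorem \ref{main1}, consider $N$ scales in each of three parameters. Freezing two of the scales and applying the usual tree decomposition costs $N^2$. We show that a quartic sum of wave packet coefficients costs only $N^{1+\eps}$, and $N^{\lfloor n/2\rfloor+\eps}$ in $n$ parameters. The Cauchy--Schwarz inequality combines these two estimates into the required bound $N^{3/2+\eps}$.

The quartic bound starts from the one-parameter telescoping method of V. Kova\v c \cite{Ko}, in the Gaussian form developed in \cite{Du,DKST,DKT}. There, two nonnegative terms add up to a total derivative. Our observation is that the same holds, modulo terms with fewer parameters, in any odd number of parameters, because $X+Y$ divides $X^n+Y^n$ for odd $n$.

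The other tools are adapted from known ones. The tree selection goes back to \cite{LT1,MTT}. Localized estimates were used to obtain vector-valued and weighted bounds in \cite{BM,CDO}. We also use a stopping-time argument in the manner of Chang and Fefferman \cite{CF}, the Rademacher--Menshov decomposition, and Dilworth's theorem \cite{Di}.

Section 2 reduces both theorems to a restricted estimate for a model form. Section 3 proves that estimate when the scales form a chain. Theorems \ref{main1} and \ref{main2} are proved in Sections 4 and 5.

\section{Reduction to restricted estimates for discrete model forms}

\subsection{Notation}
Rectangles have sides parallel to the axes, and $\rho R$ is the concentric dilate of $R$. A dyadic rectangle in $\R^n$ has \emph{scale} $k\in\Z^n$ if its side lengths are $2^{-k_i}$. Products and quotients of vectors are taken coordinatewise. For $S\subset[n]$ we write $k_S=(k_i)_{i\in S}$, $t^S=\prod_{i\in S}t_i$ and $\partial^S=\prod_{i\in S}\partial_i$, and similarly for other commuting operators. The spectrum of a function is the support of its Fourier transform.

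We write $M$ for the strong maximal operator and $A_p$ for the Muckenhoupt classes defined by rectangles. Implicit constants may depend on the $A_p$ constants of the weights involved. We use the following standard consequences of the one-dimensional theory \cite{GR}. For $1<p,q,r<\infty$ and $v\in A_p$, the operator $M$ is bounded on $L^p(v;\ell^q)$ and on $L^p(\ell^q(\ell^r))$, and the product Littlewood--Paley square function in any group of variables is bounded on $L^p(v)$. On each of these spaces, Rubio de Francia's operator
\[
\mathfrak MF=\sum_{r\ge0}C_1^{-r}M^r|F|
\]
is bounded if $C_1$ is large. Every nonzero component of $\mathfrak MF$ is an $A_1$ weight, with constant at most $C_1$, which dominates the corresponding component of $|F|$.

\subsection{Discretization}
Assume for the moment that $d=n$. Put $\xi_3=-\xi_1-\xi_2$ and $\theta_j=\xi_j/\gamma_j$. For $j\ne j'$, non-degeneracy shows that $|\theta_j^i-\theta_{j'}^i|$ is a positive constant times $\dist(\bar\xi_i,\Gamma_i)$.

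In each parameter take a smooth partition of unity subordinate to Whitney squares whose sides are a small fixed multiple of their distance to $\Gamma_i$. This splits $m$ into pieces. A piece at distances $\simeq2^{k_i}$ from the lines is supported where each $\theta_j$ lies in the middle half of a box $\omega_j$ with sides $\simeq2^{k_i}$. We use shifted dyadic grids, and separate the scales into residue classes. The pieces then fall into $O(1)$ families, each of which has the following properties for some constants $c,C_0$.
\begin{itemize}
\item[(T1)] The boxes $\omega_1,\omega_2,\omega_3$ lie in a box $\Omega=\prod_i\Omega^i$, and are determined by it. Here $|\Omega^i|=2^{k_i+C_0}$, and $\Omega^i$ belongs to a dyadic grid depending only on $i$.
\item[(T2)] $\dist(\omega_j^i,\omega_{j'}^i)\ge2c2^{k_i}$ for all $i$ and all $j\ne j'$.
\item[(T3)] If two scales of the family satisfy $k_i<k_i'$, then $2^{k_i+C_0}\le\frac c42^{k_i'}$.
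\end{itemize}
Fix one family. For a rectangle $R=\prod R_i$ with center $z$, and a large integer $L_0\ge5$, put
\[
\chi_R(x)=\prod_{i}\Big(1+\frac{(x_i-z_i)^2}{|R_i|^2}\Big)^{-1},\qquad\langle f\rangle_R=\frac1{|R|}\int|f|\chi_R^{L_0}.
\]

\begin{defn}
A \emph{tri-tile} is a pair $P=(R_P,\Omega_P)$, where $\Omega_P$ is a box of the family and $R_P$ is a dyadic rectangle of the same scale $k_P$. We put $[f]_{P,j}=\sup|\langle f,\phi\rangle|$, the supremum being over all $\phi$ with spectrum in $\gamma_j\omega_{P,j}$ and $|\phi|\le|R_P|^{-1}\chi_{R_P}^{2L_0}$. For a set $\PP$ of tri-tiles, let
\[
\Lambda_{w,\PP}(f_1,f_2,f_3)=\sum_{P\in\PP}w(k_P)|R_P|\,[f_1]_{P,1}[f_2]_{P,2}[f_3]_{P,3}.
\]
\end{defn}

Expand each piece of $m$ in a Fourier series in $(\xi_1,\xi_2)$, and multiply by cutoffs to the three boxes $\gamma_j\omega_j$. The corresponding part of $\int T_m(f_1,f_2)f_3$ becomes a series of integrals $\int\prod_j(f_j*\varphi_{j,\nu})$, $\nu\in\Z^{2n}$. Its coefficients are $O(\tilde w(k)(1+|\nu|)^{-L})$, where $\tilde w$ is a sum of $O(1)$ bounded translates of $w$. On $R_P$ we have $|f_j*\varphi_{j,\nu}|\lesssim(1+|\nu|)^{4nL_0}[f_j]_{P,j}$. Hence, if $L$ is large in terms of $L_0$,
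\begin{equation}\label{disc}
\Big|\int T_m(f_1,f_2)f_3\Big|\lesssim\sum_{\text{families}}\ \sup_{\PP\text{ finite}}\Lambda_{\tilde w,\PP}(f_1,f_2,f_3).
\end{equation}
Here and below we may keep only finitely many pieces of the symbol, by dominated convergence and Fatou's lemma.

Since $\chi_R^{-1}$ is a polynomial, multiplication by it does not enlarge spectra. If $R_P\subset R$ and $\phi$ is as in the definition, then
\begin{equation}\label{loc}
\langle f,\phi\rangle=\langle f\chi_R^{L_0},\phi\chi_R^{-L_0}\rangle,\qquad|\phi\chi_R^{-L_0}|\lesssim|R_P|^{-1}\chi_{R_P}^{5}.
\end{equation}
Taking $R=R_P$ and using Bessel's inequality, we get the second of the bounds
\begin{equation}\label{single}
[f]_{P,j}\le\langle f\rangle_{R_P},\qquad\sum_{P:\,R_P=R}[f]_{P,j}^2\lesssim\langle f^2\rangle_R .
\end{equation}

\subsection{Restricted estimates and weights}
Let $\cR$ be a finite family of dyadic rectangles, and let $\PP$ be a finite set of tri-tiles with $R_P\in\cR$. Put $V=|\bigcup_{R\in\cR}R|$ and $\chi_\cR=\max_{R\in\cR}\chi_R^2$. We consider functions $f_j$, weights $h_j\in A_1$ and numbers $0<\sigma_j\le1$, for $j=1,2,3$, such that
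\begin{equation}\label{hyp}
|f_j|\le1,\qquad|f_j|\chi_\cR\le h_j,\qquad\frac1{|R|}\int_Rh_j\le\sigma_j\quad(R\in\cR).
\end{equation}
In particular $|R|^{-1}\int|f_j|\chi_R^3\lesssim\inf_RMh_j\lesssim\sigma_j$, and so $\langle f_j\rangle_R\lesssim\sigma_j$, for $R\in\cR$.

\begin{defn}
We call $w$ \emph{admissible with constant $A$} if, for every $0<\delta<1/2$, condition \eqref{hyp} implies
\begin{equation}\label{adm}
\Lambda_{w,\PP}(f_1,f_2,f_3)\lesssim_\delta AV(\sigma_1\sigma_2\sigma_3)^{1/2}\big(\min_j\sigma_j\big)^{1/2-\delta}.
\end{equation}
\end{defn}
These constants add when functions $w$ are added.

\begin{lem}\label{weighted}
Let $w$ be admissible with constant $A$. Let $1<s_j<2$, $\sum_j1/s_j<2$ and $1\le b\le2$. If $h_0,\dots,h_3\in A_1$ and $|f_j|^{s_j}\le h_j$ for $j=1,2,3$, then for every finite $\PP$,
\[
\Lambda_{w,\PP}(f_1,f_2,h_0^{-b}f_3)\lesssim A\int h_0^{-b}\prod_{j=1}^3h_j^{1/s_j}.
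\]
\end{lem}
\begin{proof}
For $\lambda=(\lambda_0,\dots,\lambda_3)\in(2^\Z)^4$, let $\cR$ consist of those $R_P$ on which each $h_j$ has average in $(\lambda_j/2,\lambda_j]$. At least half of every $R\in\cR$ lies in
\[
E_\lambda=\{h_0\le2\lambda_0,\ h_j\gtrsim\lambda_j\text{ for }j=1,2,3\}.
\]
Thus $V\lesssim|E_\lambda|$ by the maximal theorem. Also $h_0\gtrsim Mh_0\gtrsim\lambda_0\chi_R^{1/2}$ for each $R\in\cR$. It follows that, for a small constant $c'$, the functions
\[
g_1=\lambda_1^{-1/s_1}f_1,\qquad g_2=\lambda_2^{-1/s_2}f_2,\qquad g_3=c'\lambda_3^{-1/s_3}(\lambda_0/h_0)^bf_3
\]
satisfy $|g_j|^{s_j}\chi_\cR\le h_j/\lambda_j$.

Write $g_j=\sum_{r\ge0}2^rg_{j,r}$, by restricting to $\{|g_j|\le1\}$ for $r=0$ and to $\{2^{r-1}<|g_j|\le2^r\}$ for $r\ge1$. Then $g_{j,0}$ satisfies \eqref{hyp} with the weight $1$. For $r\ge1$, $g_{j,r}$ satisfies it with the weight $2^{-(r-1)s_j}h_j/\lambda_j$ and $\sigma_j=2^{-(r-1)s_j}$. Choose $\nu_j>1/s_j$ with $\sum\nu_j=2-\delta<2$. The right side of \eqref{adm} is at most $AV\prod\sigma_j^{\nu_j}$, so the three sums over $r$ converge. The tri-tiles over $\cR$ therefore contribute $O(A\lambda_0^{-b}|E_\lambda|\prod_{j=1}^3\lambda_j^{1/s_j})$. Now sum the geometric series in $\lambda$ pointwise.
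\end{proof}

\subsection{Point singularities and the full range}
\begin{prop}\label{reduction}
Let $d\ge n$, and let $\tilde w$ be admissible with constant $A$ for each of the families above. Then $\|T_m(f_1,f_2)\|_p\lesssim A\|f_1\|_{p_1}\|f_2\|_{p_2}$ for $m\in\Sym(w)$ and all exponents in \eqref{range} with $p_1,p_2<\infty$.
\end{prop}
\begin{proof}
Write points of $\R^d$ as $(x,y)\in\R^n\times\R^{d-n}$. For $i>n$, cover $|\bar\xi_i|\simeq2^{\ell_i}$ by $O(1)$ squares, on the double of each of which at least two of $|\xi_1^i|,|\xi_2^i|,|\xi_3^i|$ are comparable to $2^{\ell_i}$. Take a smooth partition of unity, and expand in Fourier series in these variables only. The coefficients decay rapidly, and the bounds below grow at most polynomially in the Fourier index. So it suffices to treat finite sums
\[
\sum_{\ell\in\Z^{d-n}}F_\ell,\qquad F_\ell(\cdot,y)=T_{m_\ell}\big(f_{1,\ell}(\cdot,y),f_{2,\ell}(\cdot,y)\big).
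\]
Here $m_\ell$ is a symbol on $\R^{2n}$ of class $\Sym(w)$, with $L/2$ derivatives, and $f_{j,\ell}$ is a smooth product frequency projection of $f_j$ in $y$, at scale $2^\ell$. There is a partition $Y_1,Y_2,Y_3$ of $\{n+1,\dots,d\}$ such that $|\xi_j^i|\simeq2^{\ell_i}$ for $i\notin Y_j$. Put
\[
\|c\|_{X_j}=\Big(\sum_{(\ell_i)_{i\notin Y_j}}\ \sup_{(\ell_i)_{i\in Y_j}}|c_\ell|^2\Big)^{1/2}.
\]
Two applications of Cauchy--Schwarz give $\sum_\ell|c^1_\ell c^2_\ell c^3_\ell|\le\prod_j\|c^j\|_{X_j}$. The maximal and square function estimates give $\|f_{j,\ell}\|_{L^{p_j}(X_j)}\lesssim\|f_j\|_{p_j}$ for $j=1,2$.

Let $F=\|(F_\ell)\|_{X_3^*}$, which is an $\ell^2(\ell^1)$ norm. For finitely many functions $u_r\in L^2(\R)$ with spectra in $|\xi|\simeq2^r$, one has
\[
\Big\|\sum_ru_r\Big\|_p\lesssim\Big\|\Big(\sum_r|u_r|^2\Big)^{1/2}\Big\|_p,\qquad0<p<\infty,
\]
by the Littlewood--Paley theory of $H^p$ \cite[1.6.3 and 5.2.4]{Tr}. The Khintchine--Kahane inequality extends this to $\ell^2$-valued functions. Iteration in the $y$ variables outside $Y_3$ gives $\|\sum F_\ell\|_p\lesssim\|F\|_p$.

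Let $q=p$ if $p>1$ and $q=2$ if $p\le1$, and put $p_3=q'$. In both cases $\sum_j\max(1/2,1/p_j)<2$. We can therefore choose $1<s_j<\min(2,p_j)$ with $\sum1/s_j<2$. The operator $\mathfrak M_ju=(\mathfrak M|u|^{s_j})^{1/s_j}$, formed on $\R^d$, is bounded on $L^{p_j}(X_j)$. Indeed, $\mathfrak M$ is monotone and is bounded on $L^{p_j/s_j}(\ell^{2/s_j})$. Hence $G=\prod_{j=1}^2\|\mathfrak M_jf_{j,\ell}\|_{X_j}$ satisfies $\|G\|_p\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}$.

Almost every slice of an $A_1$ weight on $\R^d$ is an $A_1$ weight on $\R^n$, with the same bound. Apply \eqref{disc} and Lemma \ref{weighted} for each $y$ and $\ell$. For $h_0\in A_1$ and test functions $u_\ell$, this gives
\[
\sum_\ell\Big|\int F_\ell h_0^{-b}u_\ell\Big|\lesssim A\int h_0^{-b}G\,\|\mathfrak M_3u_\ell\|_{X_3}.
\]
By duality, $\|h_0^{-b}F\|_q\lesssim A\|h_0^{-b}G\|_q$. If $p>1$, take $h_0=1$. If $p\le1$, take $h_0=\mathfrak M(G^{1/2})\in L^{2p}$ and $b=2-p$. Then $G\le h_0^2$, and
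\[
\int F^p\le\Big(\int F^2h_0^{2p-4}\Big)^{p/2}\Big(\int h_0^{2p}\Big)^{1-p/2}\lesssim A^p\int h_0^{2p}\lesssim A^p\int G^p.\qedhere
\]
\end{proof}

The endpoints $p_j=\infty$ in our theorems follow from the other cases. The adjoint $T^*$, defined by $\int T^*(f_2,f_3)f_1=\int T_m(f_1,f_2)f_3$, is a multiplier of the same kind. Its lines are again non-degenerate, and $w$ is replaced by a sum of $O(1)$ bounded translates, which does not affect the hypotheses of either theorem. Let $1<p<\infty$, $|f_j|\le\one_{E_j}$, and $1/q_\pm=1\pm\eps$ with $\eps$ small. Then, suppressing $A$,
\[
\|T^*(f_2,f_3)\|_1\le\|T^*(f_2,f_3)\|_{q_+}^{1/2}\|T^*(f_2,f_3)\|_{q_-}^{1/2}\lesssim|E_2|^{1/p}|E_3|^{1/p'}.
\]
So for $\|f_1\|_\infty\le1$, the linear operator $T_m(f_1,\cdot)$ is of restricted weak type $(p,p)$ for every $1<p<\infty$. It is bounded on $L^p$ by interpolation. The case $p_2=\infty$ is symmetric.

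The upper bounds in both theorems are thus reduced to admissibility.

\section{Trees, sizes and energies along a chain}

\subsection{Trees and sizes}
A \emph{strict chain} is a totally ordered subset of $\Z^n$ on which some coordinate is injective. In this section the scales of $\cR$ form a strict chain, and we relabel so that the first coordinate is injective. Two rectangles of $\cR$ are then nested or disjoint, and the same is true of two boxes $\Omega_P$. We assume only that $|f_j|\le1$ and $\langle f_j\rangle_R\lesssim\sigma_j$ for $R\in\cR$. All constants are independent of the chain.

\begin{defn}
A \emph{tree} with top $(R_\bT,\theta_\bT)\in\cR\times\R^n$ is a set $\bT$ of tri-tiles over $\cR$ with $R_P\subset R_\bT$ and $\theta_\bT\in\Omega_P$. It is \emph{$j$-lacunary} if $\dist(\theta_\bT^1,\omega_{P,j}^1)\ge c2^{k_{P,1}}$ for all $P\in\bT$. We put
\[
\size_j(\PP)=\sup\Big(\frac1{|R_\bT|}\sum_{P\in\bT}|R_P|[f_j]_{P,j}^2\Big)^{1/2},
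\]
the supremum being over the $j$-lacunary trees $\bT\subset\PP$.
\end{defn}

Each rectangle occurs at most once in a tree. By (T2), each member of a tree is lacunary for at least two indices $j$. Also, a single tri-tile is a $j$-lacunary tree for a suitable top, so $[f_j]_{P,j}\le\size_j(\PP)$ for $P\in\PP$. By Cauchy--Schwarz, every tree $\bT\subset\PP$ satisfies
\begin{equation}\label{tree}
\Lambda_{1,\bT}(f_1,f_2,f_3)\le3|R_\bT|\prod_{j=1}^3\size_j(\PP).
\end{equation}

\subsection{Size and energy estimates}
\begin{lem}\label{size}
For $1<s\le2$ we have $\size_j(\PP)\lesssim\sigma_j^{1/s}$.
\end{lem}
\begin{proof}
Let $\bT$ be $j$-lacunary. For $R\in\cR$, put $S_R^2=\sum_{P\in\bT,\,R_P\subset R}[f_j]_{P,j}^2\one_{R_P}$. Let $\Delta_r$ be smooth Littlewood--Paley projections in $x_1$, equal to the identity where $c2^r\le|\xi^1/\gamma_j^1-\theta_\bT^1|\le2^{r+C_0}$. By \eqref{loc}, the terms of $S_R$ satisfy $[f_j]_{P,j}\lesssim\inf_{R_P}M\Delta_{k_{P,1}}(f_j\chi_R^{L_0})$. Since $k_{P,1}$ determines the scale, $\|S_R\|_s^s\lesssim\|f_j\chi_R^{L_0}\|_s^s\lesssim\sigma_j|R|$. Hence $|\{S_R>\lambda\}|\le|R|/2$ for $\lambda=C\sigma_j^{1/s}$.

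We conclude by the John--Nirenberg argument. Consider the maximal $R'\in\cR$ for which the sum of $[f_j]_{P,j}^2$ over $P\in\bT$ with $R'\subset R_P\subset R$ exceeds $\lambda^2$. They have total measure at most $|R|/2$. The tri-tiles whose rectangles lie in none of them contribute at most $\lambda^2|R|$ to $\int S_R^2$. Iterating inside each $R'$ gives $\int S_R^2\le2\lambda^2|R|$.
\end{proof}

\begin{lem}\label{energy}
If $\size_j(\PP)\le2\tau$, one can remove from $\PP$ trees with $\sum|R_\bT|\lesssim\tau^{-2}\sigma_jV$ so that the remaining set has $\size_j\le\tau$.
\end{lem}
\begin{proof}
We work separately inside each maximal rectangle $R_0\in\cR$. Call a $j$-lacunary tree \emph{upper} if every $\omega^1_{P,j}$ lies to the right of $\theta^1_\bT$, and \emph{heavy} if $\sum_{P\in\bT}|R_P|[f_j]_{P,j}^2>\tau^2|R_\bT|/2$. For each of the finitely many pairs $(\bT,R_\bT)$ which can form a heavy upper tree, fix a corresponding $\theta_\bT$.

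Select a heavy upper tree with $\theta_\bT^1$ maximal. Remove all remaining $P$ with $R_P\subset R_\bT$ and $\theta_\bT\in\Omega_P$, and repeat until no heavy upper tree remains. Then treat lower trees symmetrically. What is left has $\size_j\le\tau$. It suffices to bound $\mathcal N=\sum|R_\bT|$, summed over the selected upper trees.

Let $\PP^*$ be the union of these trees. By \eqref{loc} there are $\psi_P$ with spectrum in $\gamma_j\omega_{P,j}$ and $|\psi_P|\lesssim|R_P|^{-1}\chi_{R_P}^5$ such that $c_P=\langle f_j\chi_{R_0}^{L_0},\psi_P\rangle$ has modulus comparable to $[f_j]_{P,j}$. Put $u_P=|R_P|c_P\psi_P$ and $u=\sum_{P\in\PP^*}u_P$. Then
\[
\tau^2\mathcal N\simeq\sum_{P\in\PP^*}|R_P||c_P|^2\lesssim(\sigma_j|R_0|)^{1/2}\|u\|_2 .
\]
So we need only prove $\|u\|_2^2\lesssim\tau^2\mathcal N$. Pairs of equal scale contribute $O(\sum|R_P||c_P|^2)$, by disjointness of the frequency boxes and spatial decay.

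For a selected tree $\bT$, let $\PP_\bT$ be the set of $P'\in\PP^*$ whose scale is at least that of $R_\bT$ and for which
\[
\theta_\bT\in\Omega_{P'},\qquad\dist(\theta_\bT^1,\omega_{P',j}^1)<\tfrac c22^{k_{P',1}} .
\]
Suppose that $P\in\bT$, $P'\in\PP^*$ and $\omega_{P,j}\cap\omega_{P',j}\ne\emptyset$. If $k_{P'}>k_P$, then $P'\in\PP_\bT$ by (T1) and (T3). If $k_{P'}\le k_P$, then $P'\in\PP_\bT$ would contradict the lacunarity of $P$, again by (T1) and (T3). Hence the pairs of unequal scale contribute exactly
\[
2\operatorname{Re}\sum_\bT\langle u_\bT,v_\bT\rangle,\qquad u_\bT=\sum_{P\in\bT}u_P,\quad v_\bT=\sum_{P'\in\PP_\bT}u_{P'} .
\]

We claim that the rectangles of $\PP_\bT$ are disjoint. Otherwise it contains $P',P''$ with $R_{P''}\subsetneq R_{P'}$, belonging to selected trees $\bT',\bT''$. Both $\theta_\bT$ and $\theta_{\bT'}$ lie in $\Omega_{P'}\subset\Omega_{P''}$. By (T3), $\theta^1_{\bT'}$ is within $\frac{3c}42^{k_{P'',1}}$ of $\omega^1_{P'',j}$. As $\bT''$ is upper, $\theta^1_{\bT'}>\theta^1_{\bT''}$. So $\bT'$ was selected first, and $P''$ was removed at that step. This contradiction proves the claim.

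Different scales of $\bT$ have disjoint boxes $\omega_{P,j}$, by lacunarity and (T3). Since $\chi_{R_\bT}^{-1}$ is a polynomial, it follows that $\|u_\bT\chi_{R_\bT}^{-1}\|_2^2\lesssim\sum_{P\in\bT}|R_P||c_P|^2\lesssim\tau^2|R_\bT|$. Next, $|u_{P'}|\chi_{R_\bT}\lesssim\tau\chi_{R_{P'}}^4\inf_{R_{P'}}\chi_{R_\bT}$ for $P'\in\PP_\bT$. By the claim, for $\phi\ge0$,
\[
\int|v_\bT|\chi_{R_\bT}\phi\lesssim\tau\sum_{P'\in\PP_\bT}\int_{R_{P'}}\chi_{R_\bT}M\phi\lesssim\tau|R_\bT|^{1/2}\|\phi\|_2 .
\]
Thus $|\langle u_\bT,v_\bT\rangle|\lesssim\tau^2|R_\bT|$, as required.
\end{proof}

\begin{prop}\label{chain}
After discarding tri-tiles on which all three coefficients vanish, we can partition $\PP$ into sets $\PP_r$, $r\ge0$, such that $\size_j(\PP_r)\lesssim2^{-r}\sigma_j^{1/2}$ for $j=1,2,3$, and $\PP_r$ is a union of trees with $\sum|R_\bT|\lesssim4^rV$. Moreover, the indicator of a strict chain is admissible with constant $1$.
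\end{prop}
\begin{proof}
Start from Lemma \ref{size} with $s=2$, and apply Lemma \ref{energy} repeatedly to the three indices. This gives the partition. Suppose that $\sigma_1$ is the smallest $\sigma_j$. By \eqref{tree} and Lemma \ref{size} with $1/s=1-\delta/2$,
\[
\Lambda_{1,\PP}(f_1,f_2,f_3)\lesssim V(\sigma_2\sigma_3)^{1/2}\sum_{r\ge0}\min\big(2^{-r}\sigma_1^{1/2},\sigma_1^{1-\delta/2}\big)\lesssim V(\sigma_2\sigma_3)^{1/2}\sigma_1^{1-\delta}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main1}}

Let $\cK=\prod_i\cK_i\subset\Z^n$, where $\cK_i$ consists of $N_i\ge2$ consecutive integers, and let $N=\max N_i$. Sums and maxima over $k_i$ are taken in $\cK_i$. For $S\subset[n]$, list the $N_i$, $i\in S$, in decreasing order, and let $B_S$ be the product of those in even positions. Equivalently,
\begin{equation}\label{BS}
\log B_S=\int_0^\infty\big\lfloor\tfrac12\#\{i\in S:\log N_i>\lambda\}\big\rfloor\,d\lambda .
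\end{equation}
Thus $B_S$ increases with $S$. We put $B=B_{[n]}$ and $E=N^{-1}\prod_iN_i$.

Let $U,T_1,T_2$ be disjoint, and suppose that $T_2=\emptyset$ or that $\max_{T_1\cup T_2}N_i$ is attained in $T_1$. Then
\begin{equation}\label{Bineq}
B_{U\cup T_1}B_U\prod_{i\in T_2}N_i\le B_{U\cup T_1\cup T_2}^2 .
\end{equation}
By \eqref{BS}, it is enough to check that $t_2+\lfloor\frac{u+t_1}2\rfloor+\lfloor\frac u2\rfloor\le2\lfloor\frac{u+t_1+t_2}2\rfloor$ for nonnegative integers with $t_2=0$ or $t_1\ge1$. The first case is clear. In the second, the left side is an integer smaller than $u+t_1+t_2$.

\subsection{A stopping-time lemma}
\begin{lem}\label{stop}
Let $T,U,Z$ be a partition of $[n]$. For each dyadic rectangle $R$ of scale $k\in\cK$, let $b_R$ be a smooth function supported in $9R$ such that
\[
\int b_R\,dx_i=0\quad(i\in T),\qquad|\partial^{T'}b_R|\le c_R\prod_{i\in T'}2^{k_i}\quad(T'\subset T).
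\]
Put $b_k=\sum b_R$ and $c_k=\sum c_R\one_R$, summing over the rectangles of scale $k$. Then for $v\in A_2$ and $\eps>0$,
\[
\int\max_{k_Z}\Big|\sum_{k_T,k_U}b_k\Big|\,v\lesssim N^\eps\int Hv,\qquad H=\max_{k_Z}\Big(\sum_{k_T}\Big(\sum_{k_U}c_k\Big)^2\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
Let $\Delta_l$, $l\in\Z^T$, be self-adjoint smooth Littlewood--Paley projections in the variables of $T$, with $\sum\Delta_l^2=I$. Use the cancellation of $b_R$ in the variables with $l_i<k_i$, and its smoothness in the others. This bounds $|\Delta_lb_R|$ by a constant times $2^{-|l-k_T|}c_R|R||R'|^{-1}\chi_{R'}$, for a rectangle $R'\supset R$. Consequently
\[
|\langle b_R,\phi\rangle|\lesssim c_R|R|\inf_R\phi_{k_T},\qquad\phi_{k_T}=\sum_l2^{-|l-k_T|}M\Delta_l\phi .
\]

Let $\cR_r$ consist of the $R$ such that $H>2^r$ on more than half of $R$, while $H>2^{r+1}$ on at most half. These families partition the rectangles with $c_R>0$ among themselves. The set $O_r=\bigcup_{\cR_r}9R$ satisfies $v(O_r)\lesssim v\{H>2^r\}$, by the maximal theorem. Let $F_{r,k_Z}$ be the sum of $b_R$ over the $R\in\cR_r$ with given $k_Z$. For $q\ge2$ we have $v^{1-q'}\in A_{q'}$, so
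\begin{align*}
|\langle F_{r,k_Z},\phi\rangle|&\lesssim\int_{O_r\cap\{H\le2^{r+1}\}}\sum_{k_T,k_U}c_k\phi_{k_T}\lesssim2^r\int_{O_r}\Big(\sum_{k_T}\phi_{k_T}^2\Big)^{1/2}\\
&\lesssim2^rv(O_r)^{1/q}\|\phi\|_{L^{q'}(v^{1-q'})}.
\end{align*}
Thus $\|F_{r,k_Z}\|_{L^q(v)}\lesssim2^rv(O_r)^{1/q}$. These functions are supported in $O_r$, and there are at most $N^n$ values of $k_Z$. H\"older's inequality gives $\int\max_{k_Z}|F_{r,k_Z}|v\lesssim N^{n/q}2^rv(O_r)$. Take $q\ge n/\eps$ and sum over $r$.
\end{proof}

\subsection{Telescoping in an odd number of parameters}
For a function $\phi$ on $\R$ and $t\in(0,\infty)^n$, write $\phi_t(x)=\prod_it_i^{-1/2}\phi(x_i/\sqrt{t_i})$. We use the same notation in one variable. Let $\cG$ be the standard Gaussian density. Fix an even function $\eta\in C_c^\infty(-2,2)$ with $\eta\ge\one_{[-1,1]}$. Put $I_k=\prod_i[4^{-k_i},4^{1-k_i})$ and $dt/t=\prod_idt_i/t_i$.

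Let $f,g\in L^2\cap L^\infty(\R^n)$ and $\alpha,\beta\in\R^n$. Define
\[
u_f^\alpha(x,t;y,y')=\int f(x+z+\alpha y)\overline{f(x+z+\alpha y')}\,\cG_t(z)\,dz .
\]
Let $\mathbb E$ denote integration against $\cG_t(y)\cG_t(y')\,dy\,dy'$, and put
\[
F_t(x,x')=\int f(x+\alpha y)\overline{g(x'+\beta y)}\,\cG_t(y)\,dy .
\]
Expanding the square shows that the following function has two expressions:
\[
\Phi(x,x',t):=\mathbb E\big[u_f^\alpha(x,t)\,\overline{u_g^\beta(x',t)}\big]=\big((\cG_t\otimes\cG_t)*|F_t|^2\big)(x,x').
\]
Let $X_i=\alpha_i\partial_{x_i}+\beta_i\partial_{x_i'}$. The function $F_t$ and all its spatial derivatives satisfy $\partial_{t_i}F=\frac12X_i^2F$, and hence $(\frac12X_i^2-\partial_{t_i})|F|^2=|X_iF|^2$. Using also the heat equation for $\cG_t\otimes\cG_t$, we obtain, for every $S\subset[n]$,
\begin{equation}\label{heat}
D^S\Phi=(\cG_t\otimes\cG_t)*|X^SF_t|^2\ge0,\qquad D_i=\tfrac12\big(X_i^2+\partial_{x_i}^2+\partial_{x_i'}^2\big)-\partial_{t_i}.
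\end{equation}

Define $e_S^\alpha(x,t)=t^S\,\mathbb E|\partial_x^Su_f^\alpha(x,t)|^2$. Let $e_{S,k}^\alpha$ be the function whose value on each dyadic rectangle $R$ of scale $k$ is $|R|^{-1}\int_R\int_{I_k}e_S^\alpha\,\frac{dt}t\,dx$. For $U\subset S$ put
\[
\Sigma_{S,U}=\max_{k_{[n]\setminus U}}\ \sum_{k_U}e_{S,k}^\alpha .
\]
Since $\sqrt{t^S}|\partial^S\cG_t|\lesssim\cG_{2t}$, Cauchy--Schwarz gives $e_S^\alpha\lesssim(\cG_{(2+\alpha^2)t}*|f|^2)^2$. Hence
\begin{equation}\label{trivial}
e_{S,k}^\alpha\lesssim(M|f|^2)^2 .
\end{equation}

\begin{prop}\label{parity}
For $U\subset S\subset[n]$, $v\in A_2$ and $\eps>0$,
\[
\int\Sigma_{S,U}\,v\lesssim_{\alpha,\eps}N^\eps B_U\int(M|f|^2)^2v .
\]
\end{prop}
\begin{proof}
Normalize the last integral to be $1$. By \eqref{trivial}, the left side is finite, and the case $U=\emptyset$ holds. We induct on $|U|$, for all $S$, $\alpha$, $\eps$ and $\cK$ at once.

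\emph{Step 1: the pair $(U,U)$ controls the pair $(S,U)$.} Let $Z=S\setminus U$. For $i\in Z$ put $t_i'=t_i/4$, $\alpha_i'=2\alpha_i$ and $k_i'=k_i+1$. Leave the other coordinates unchanged. The function $\partial^Su_f^\alpha(\cdot,t)$ is the convolution of $\partial^Uu_f^\alpha(\cdot,t')$ with $\partial^Z\cG_{3t_Z/4}$ in the variables of $Z$. The law of $\alpha y$ under $\cG_t$ is that of $\alpha'y$ under $\cG_{t'}$. So Cauchy--Schwarz gives $e_S^\alpha(\cdot,t)\lesssim\cG_{t_Z}*e_U^{\alpha'}(\cdot,t')$, and therefore
\[
e_{S,k}^\alpha(x)\lesssim\sum_{\nu\in\Z^Z}e^{-c'|\nu|^2}e_{U,k'}^{\alpha'}(x+2^{-k_Z'}\nu).
\]
The function $\phi=\sum_{k_U}e^{\alpha'}_{U,k'}$ is constant in $x_Z$ on dyadic cells of scale $k_Z'$. Thus $\phi(x+2^{-k'_Z}\nu)\lesssim(1+|\nu|)^{2n}(M\phi^{1/2})^2(x)$ almost everywhere. It follows that $\Sigma_{S,U}\lesssim(M\sqrt{\Sigma'})^2$, where $\Sigma'$ is $\Sigma_{U,U}$ formed with $\alpha'$ and a translate of $\cK$. Now use the boundedness of $M$ on $L^2(v)$.

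It remains to estimate $\Sigma_{S,S}$, assuming the result for all pairs whose second set is smaller than $S$. We drop $\alpha$ from the notation.

\emph{Step 2: $|S|$ is even.} Choose $i\in S$ with $N_i$ least. Then $\Sigma_{S,S}\le N_i\Sigma_{S,S\setminus\{i\}}$ and $B_S=N_iB_{S\setminus\{i\}}$.

\emph{Step 3: $|S|$ is odd.} Take $g=f$ and $\beta=\alpha$ in \eqref{heat}. With $\mu_i=(1+\alpha_i^2)/2$,
\[
D_i=\mu_i(\partial_{x_i}+\partial_{x_i'})^2-\partial_{t_i}-\partial_{x_i}\partial_{x_i'} .
\]
Let $\mathcal E_U=e_U/t^U$, which is the restriction of $\partial_x^U\partial_{x'}^U\Phi$ to $x'=x$. Let $\mathcal L_i=\mu_i\partial_{x_i}^2-\partial_{t_i}$. On the diagonal, \eqref{heat} reads $\sum_{U\subset S}(-1)^{|U|}\mathcal L^{S\setminus U}\mathcal E_U\ge0$. Because $|S|$ is odd, this is the upper bound
\begin{equation}\label{key}
\mathcal E_S\le\sum_{U\subsetneq S}(-1)^{|U|}\mathcal L^{S\setminus U}\mathcal E_U .
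\end{equation}

Choose smooth functions $0\le\kappa_i\le1$ on $(0,\infty)$ with $|t\kappa_i'(t)|\lesssim1$. We require $\kappa_i$ to be supported in the union of the intervals $[4^{-k_i},4^{1-k_i})$, $k_i\in\cK_i$, and to equal $1$ on all but the two end intervals. Fix $k_i$ for $i\notin S$. Evaluate \eqref{key} at $(z,t)$ and integrate it against
\[
\eta_t(x-z)\,dz\prod_{i\in S}\kappa_i(t_i)\,dt_i\prod_{i\notin S}\one_{[4^{-k_i},4^{1-k_i})}(t_i)\frac{dt_i}{t_i}.
\]
Call the resulting left side $Y(x)$. Separating the end scales, we have
\begin{equation}\label{ends}
\Sigma_{S,S}\lesssim\max_{k_{[n]\setminus S}}Y+\sum_{i\in S}\Sigma_{S,S\setminus\{i\}} .
\end{equation}

On the right side, integrate by parts in each variable of $S\setminus U$. In one variable $\partial_t\eta_t=-\frac1{2t}\partial_z(z\eta_t)$, so
\[
\iint\kappa\,\eta_t(x-z)\,\mathcal L\mathcal E\,dz\,dt=\iint\Big(t\kappa'\eta_t(x-z)\,\mathcal E+\kappa\,\zeta_t(x-z)\sqrt t\,\partial_z\mathcal E\Big)dz\frac{dt}t,
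\]
where $\zeta(z)=\mu\eta'(z)-z\eta(z)/2$ has integral zero. Expanding, we get a sum of terms indexed by disjoint sets $U,T\subset S$ with $U\ne S$. Here $T$ is the set of variables in which $\zeta$ appears. In the variables of $S\setminus(U\cup T)$, only the two end scales occur. The function being integrated satisfies, by the Leibniz rule and Cauchy--Schwarz,
\[
t^U\sqrt{t^T}\,|\partial^T\mathcal E_U|\le\sum_{T_1\sqcup T_2=T}(e_{U\cup T_1}e_{U\cup T_2})^{1/2}.
\]

Split each integral over the regions $R\times I_k$. The pieces $b_R(x)$ satisfy the hypotheses of Lemma \ref{stop}, with $Z=[n]\setminus(T\cup U)$ and $c_k\simeq\sum_{T_1\sqcup T_2=T}(e_{U\cup T_1,k}e_{U\cup T_2,k})^{1/2}$. By symmetry, we can label each pair $T_1,T_2$ so that \eqref{Bineq} applies. Use Cauchy--Schwarz in $k_U$, and bound the sum in $k_{T_2}$ by the number of terms times the largest. This gives
\[
H\lesssim\sum_{T_1,T_2}\Big(\Sigma_{U\cup T_1,U\cup T_1}\,\Sigma_{U\cup T_2,U}\prod_{i\in T_2}N_i\Big)^{1/2}.
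\]
If $U\cup T_1\ne S$, the corresponding term has $L^1(v)$ norm $O(N^\eps B_S)$, by induction and \eqref{Bineq}. If $U\cup T_1=S$, then $T_2=\emptyset$, and the norm is $O((N^\eps B_S\mathcal I)^{1/2})$, where $\mathcal I=\int\Sigma_{S,S}v$. Lemma \ref{stop} and \eqref{ends} now yield
\[
\mathcal I\lesssim N^{2\eps}B_S+N^{2\eps}(B_S\mathcal I)^{1/2}.
\]
Since $\mathcal I$ is finite, $\mathcal I\lesssim N^{4\eps}B_S$. This closes the induction.
\end{proof}

\subsection{A quartic estimate for tri-tiles}
\begin{prop}\label{quartic}
Let $j\ne j'$ and $f,g\in L^2\cap L^\infty$. If $|f|^2\le h$ and $|g|^2\le h'$ with $h,h'\in A_1$, then for every $\eps>0$,
\[
\mathcal Q(f,g):=\sum_{P:\,k_P\in\cK}|R_P|[f]_{P,j}^2[g]_{P,j'}^2\lesssim N^\eps B\int hh' .
\]
\end{prop}
\begin{proof}
Take $\alpha=1/\gamma_j$ and $\beta=1/\gamma_{j'}$. The function $H_t=\sqrt{t^{[n]}}X^{[n]}F_t$ is obtained from $f\otimes\bar g$ by a Fourier multiplier. Its value at $(\gamma_j\theta,-\gamma_{j'}\theta')$ is
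\[
\prod_{i}\varrho\big(\sqrt{t_i}(\theta_i-\theta_i')\big),\qquad\varrho(s)=2\pi\sqrt{-1}\,se^{-2\pi^2s^2}.
\]
Let $t\in I_k$, $k_P=k$, $\theta\in\omega_{P,j}$ and $\theta'\in\omega_{P,j'}$. By (T1) and (T2), the arguments of $\varrho$ lie in a fixed compact subset of $\R\setminus\{0\}$. On this set $1/\varrho$ agrees with a fixed $C_c^\infty$ function.

Choose $\phi,\phi'$ nearly attaining the suprema $[f]_{P,j}$ and $[g]_{P,j'}$. Inverting the multiplier on the spectrum of $\phi\otimes\bar\phi'$, we get $\langle f,\phi\rangle\overline{\langle g,\phi'\rangle}=\langle H_t,\Psi_P\rangle$, where $\Psi_P$ has the same spectrum and
\[
|\Psi_P(x,x')|\lesssim|R_P|^{-2}\chi_{R_P}^5(x)\chi_{R_P}^5(x').
\]
For fixed $R_P=R$, the functions $\Psi_P(\chi_R\otimes\chi_R)^{-1}$ are orthogonal, with norms $O(|R|^{-1})$. Apply Bessel's inequality and sum over $R$. With $K(z)=(1+z^2)^{-2}$, we obtain
\[
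\sum_{P:\,k_P=k}|R_P|[f]_{P,j}^2[g]_{P,j'}^2\lesssim\iint|H_t|^2K_t(x-x')\lesssim t^{[n]}\iint K_t(x-x')\,D^{[n]}\Phi\,dx\,dx'.
\]
The last step uses \eqref{heat} and $K_t\lesssim K_t*\cG_{2t}$.

Enlarge each $\cK_i$ by one point at both ends, which changes $N$ and $B$ by bounded factors. Let $\kappa_i$ be the cutoffs of Step 3 for the enlarged box. Then
\[
\mathcal Q(f,g)\lesssim\int\prod_i\kappa_i(t_i)\iint K_t(x-x')\,D^{[n]}\Phi\,dx\,dx'\,dt .
\]
Integrate by parts in each variable. Against a function of $x-x'$, both $\partial_{x_i}^2$ and $\partial_{x_i'}^2$ may be replaced by $-\partial_{x_i}\partial_{x_i'}$. In one variable, $\partial_tK_t=\partial_z^2\tilde K_t$ with $\tilde K(z)=\frac14(1+z^2)^{-1}$. So each $D_i$ gives either $\partial_{x_i}\partial_{x_i'}$ or a term containing $\kappa_i'$, and each resulting kernel is $O(\tilde K_t(x-x'))$. Moreover,
\[
t^U|\partial_x^U\partial_{x'}^U\Phi|\le e_U^\alpha(x,t)^{1/2}\,\tilde e_U^\beta(x',t)^{1/2},
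\]
where $\tilde e$ is formed with $g$. Hence $\mathcal Q(f,g)$ is bounded by a sum of $O(1)$ expressions
\[
\sum_{k_U}\int(e_{U,k}^\alpha)^{1/2}M\big((\tilde e_{U,k}^\beta)^{1/2}\big),
\]
in each of which the $k_i$, $i\notin U$, are fixed at end scales. The weights $v=h'/h$ and $v^{-1}$ belong to $A_2$. By Cauchy--Schwarz, the boundedness of $M$ on $L^2(v^{-1})$, and Proposition \ref{parity}, each expression is at most a constant times
\[
N^\eps B\Big(\int(Mh)^2v\Big)^{1/2}\Big(\int(Mh')^2v^{-1}\Big)^{1/2}\lesssim N^\eps B\int hh'.\qedhere
\]
\end{proof}

\subsection{The quartic estimate below $L^2$}
To reach the full range \eqref{range}, we must replace local $L^2$ averages of $f$ by local $L^1$ averages. From now on $\eps>0$ is fixed, $\rho=N^\eps$, and exponents denoted by $C$ depend only on $n$.

\begin{prop}\label{below}
Let $\cR$ be a finite family with scales in $\cK$. Let $f\in L^1$ satisfy $|f|\le\min(1,h)$, where $h\in A_1$ has average at most $\sigma$ on each $R\in\cR$. There are functions $0\le\vartheta_k\le1$, with $\vartheta_k=1$ on $\rho R$ for every $R\in\cR$ of scale $k$, such that
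\[
\sum_{P:\,R_P\in\cR}|R_P|[f\vartheta_{k_P}]_{P,j}^2[g]_{P,j'}^2\lesssim_q\rho^CB\,\sigma^{2/q'}V^{1/q}\|g\|_1^{1/q'}
\]
whenever $j\ne j'$, $|g|\le1$ and $q\ge\max(2,n/\eps)$.
\end{prop}
\begin{proof}
\emph{Step 1: the cutoffs.} The set $G=\{h\le2\sigma\}\cap\bigcup_{R\in\cR}R$ contains at least half of each $R\in\cR$. Let $\Pi^i_{k_i}$ be convolution in $x_i$ with $\eta_{\rho^24^{-k_i}}$. Let $0\le\varphi\le1$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put
\[
\vartheta_k=\varphi\big(\rho^n\Pi^1_{k_1}\cdots\Pi^n_{k_n}\one_G\big).
\]
Then $\vartheta_k=1$ on the required sets. If $\vartheta_k(x)\ne0$, the rectangle $I$ centered at $x$ with sides $4\rho2^{-k_i}$ satisfies
\begin{equation}\label{density}
|I\cap G|\gtrsim\rho^{-n}|I| .
\end{equation}

\emph{Step 2: the Rademacher--Menshov decomposition.} Index $\cK_i$ by $r=\max\cK_i-k_i\in[0,N_i)$. A \emph{proper block} is an interval $J_i=[b2^l,(b+1)2^l)$ with $b$ odd and $b2^l<N_i$. For it, put $\nabla_{J_i}z=z(b2^l)-z((b-1)2^l)$. We also call the whole range a block, and for it put $\nabla_{J_i}z=z(0)$. There are $N_i$ blocks. The binary expansion of $r$ gives $z(r)=\sum_{J_i\ni r}\nabla_{J_i}z$, a sum with $O(\log N)$ terms.

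For a product of blocks $J$, put $d_J=\nabla_{J_1}\cdots\nabla_{J_n}\vartheta$. Then $\vartheta_k=\sum_{J\ni k}d_J$. Let $k_J$ be the coordinatewise largest scale in $J$. Only functions $\vartheta_k$ with $k\ge k_J$ occur in $d_J$. We claim that
\begin{equation}\label{dJ}
\Big\|\sum_Jd_J^2\Big\|_q\lesssim\rho^CV^{1/q}.
\end{equation}
Fix the set $T$ of indices for which $J_i$ is proper. If $T=\emptyset$, there is one $J$, and $|d_J|\lesssim\rho^nM\one_G$. Otherwise, interpolate the argument of $\varphi$ multi-affinely between the $2^{|T|}$ scales occurring in $d_J$. Then $d_J$ is the integral of a mixed derivative over $[0,1]^T$, and the chain rule gives
\[
|d_J|\lesssim\rho^{n^2}\sum_{\mathcal P}\prod_{T'\in\mathcal P}M\Big(\prod_{i\in T'}(\nabla_{J_i}\Pi^i)\,\one_G\Big),
\]
where $\mathcal P$ ranges over the partitions of $T$. For each $\mathcal P$, the sum of squares over $J$ factors.

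For proper blocks of one length, the operators $\nabla_{J_i}\Pi^i$ are sums of the Littlewood--Paley operators $\Pi^i_{k-1}-\Pi^i_k$ over disjoint sets of $k$. Their signed sums are therefore uniformly bounded on $L^s(\R)$, $1<s<\infty$. By Khintchine's inequality and the vector-valued maximal theorem, the square function belonging to $T'$ has $L^s$ norm $O((\log N)^{|T'|}|G|^{1/s})$. H\"older's inequality with $s=2q|\mathcal P|$ proves \eqref{dJ}.

\emph{Step 3: local averages.} Let $W_J$ be convolution with $\prod_i2^{k_{J,i}}(1+4^{k_{J,i}}x_i^2)^{-1}$, and let $Z_J=\{d_J\ne0\}$. Every $x\in Z_J$ is the center of a rectangle $I$ which satisfies \eqref{density} and has sides at most $4\rho2^{-k_{J,i}}$. So if a dyadic rectangle $R'$ of scale $k_J$ meets $Z_J$, then $5\rho R'$ meets $G$ in positive measure. As $h\in A_1$, the average of $h$ on $R'$ is $O(\rho^n\sigma)$. Thus
\begin{equation}\label{WJ}
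W_J(|f|\one_{Z_J})\lesssim\rho^n\sigma .
\end{equation}
For $\phi\ge0$, $x\in Z_J$ and $y\in I$, we have $W_J\phi(x)\lesssim\rho^{2n}M\phi(y)$. Averaging over $y\in I\cap G$ gives $W_J\phi\lesssim\rho^{3n}M(\one_GM\phi)$ on $Z_J$. Since $|f|^{q'}\le h$, and $h\le2\sigma$ on $G$,
\[
\int\phi\sum_JW_J(|f|d_J^2)\lesssim\rho^{3n}\Big\|\sum_Jd_J^2\Big\|_q\|M(\one_GM\phi)\|_{L^{q'}(h)}\lesssim\rho^CV^{1/q}\sigma^{1/q'}\|\phi\|_{q'} .
\]
By duality,
\begin{equation}\label{WJ2}
\Big\|\sum_JW_J(|f|d_J^2)\Big\|_q\lesssim\rho^C\sigma^{1/q'}V^{1/q}.
\end{equation}

\emph{Step 4: separation of frequencies.} Given $J$, let $\Theta$ range over the boxes of the grid in (T1) with sides $2^{k_{J,i}+C_0}$. If $k_P\in J$, then $\Omega_P$ lies in exactly one $\Theta$. Let $\pi_{\Theta,j}$ be Fourier multipliers whose symbols are translates of one smooth bump, equal to $1$ on $\gamma_j\Theta$. Put $f_{J,\Theta}=\pi_{\Theta,j}(fd_J)$ and $g_{J,\Theta}=\pi_{\Theta,j'}g$. The sum in the proposition is at most a constant times
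\[
(\log N)^n\sum_{J,\Theta}\mathcal Q(f_{J,\Theta},g_{J,\Theta}).
\]
Apply Proposition \ref{quartic} with the weights $\mathfrak M|f_{J,\Theta}|^2$ and $\mathfrak M|g_{J,\Theta}|^2$, and then H\"older's inequality. We obtain the bound
\begin{equation}\label{mixed}
\rho^CB\,\big\||f_{J,\Theta}|^2\big\|_{L^q(\ell^{q'}_J(\ell^q_\Theta))}\,\big\||g_{J,\Theta}|^2\big\|_{L^{q'}(\ell^q_J(\ell^{q'}_\Theta))}.
\end{equation}

For any $\phi$ we have $|\pi_{\Theta,j}\phi|\lesssim W_J|\phi|$. Parseval's identity for Fourier series gives $\sum_\Theta|\pi_{\Theta,j}\phi|^2\lesssim W_J|\phi|^2$. So the last norm in \eqref{mixed} is $O(N^{n/q}\|M|g|^2\|_{q'})=O(\rho\|g\|_1^{1/q'})$. By Cauchy--Schwarz, \eqref{WJ} and $|f|\le1$,
\[
\sup_\Theta|f_{J,\Theta}|^2\lesssim\rho^n\sigma W_J(|f|d_J^2),\qquad\sum_\Theta|f_{J,\Theta}|^2\lesssim W_J(|f|d_J^2).
\]
Hence the $\ell^q_\Theta$ norm of $|f_{J,\Theta}|^2$ is $O((\rho^n\sigma)^{1/q'}W_J(|f|d_J^2))$. By \eqref{WJ2}, the first norm in \eqref{mixed} is $O(\rho^C\sigma^{2/q'}V^{1/q})$.
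\end{proof}

\subsection{Conclusion of the proof of (i)}
\begin{prop}\label{box}
If $L_0\ge3+n/\eps$, then $\one_\cK$ is admissible with constant $N^{C\eps}(BE)^{1/2}$.
\end{prop}
\begin{proof}
Assume \eqref{hyp}. We may suppose that all scales of $\cR$ lie in $\cK$, so that $\sum_{R\in\cR}|R|\le N^nV$. By symmetry we may also suppose that $\sigma_1$ is the smallest $\sigma_j$.

Let $O=\bigcup_{R\in\cR}\rho R$ and $g_j=f_j\one_O$. Then $|g_j|\lesssim\rho^{4n}h_j$. The set $G_j=\{h_j\le2\sigma_j\}\cap\bigcup_\cR R$ satisfies $M\one_{G_j}\ge\rho^{-n}/2$ on $O$. The maximal theorem on $L^2(h_j)$ therefore gives
\[
\|g_j\|_1\lesssim\rho^{4n}h_j(O)\lesssim\rho^{6n}h_j(G_j)\lesssim\rho^{6n}\sigma_jV .
\]
Let $\vartheta_k$ be given by Proposition \ref{below} for $f=g_1$, with $\sigma\simeq\rho^{4n}\sigma_1$.

In the term of $\Lambda_{1,\PP}$ belonging to $P$, replace $(f_1,f_2,f_3)$ by $(g_1\vartheta_{k_P},g_2,g_3)$. This changes the functions only outside $\rho R_P$, and $\langle f_j\one_{(\rho R)^c}\rangle_R\lesssim\rho^{6-2L_0}\sigma_j$ for $R\in\cR$. By \eqref{single}, the total error is
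\[
\lesssim N^n\rho^{3-L_0}\sigma_1(\sigma_2\sigma_3)^{1/2}V\le\sigma_1(\sigma_2\sigma_3)^{1/2}V .
\]
Put $b_1(P)=[g_1\vartheta_{k_P}]_{P,1}$, and $b_j(P)=\sigma_j^{-1/2}[g_j]_{P,j}$ for $j=2,3$. It remains to show that
\begin{equation}\label{goal}
\sum_{P\in\PP}|R_P|b_1b_2b_3\lesssim\rho^C(BE)^{1/2}\sigma_1^{1-\delta}V .
\end{equation}
Since $\sigma_1\le\sigma_2,\sigma_3$, Proposition \ref{below} gives
\begin{equation}\label{first}
\sum_{P\in\PP}|R_P|\,b_1^2\max(b_2,b_3)^2\lesssim\rho^CB\sigma_1^{2-3/q}V .
\end{equation}

The box $\cK$ is a union of $E$ segments parallel to its longest side, and each is a strict chain. Apply Proposition \ref{chain} to $g_1,g_2,g_3$ on each segment, and let $\PP_r$ be the union of the resulting sets of index $r$. Every tree is the union of a $2$-lacunary and a $3$-lacunary tree. Hence
\begin{equation}\label{second}
\sum_{P\in\PP_r}|R_P|\min(b_2,b_3)^2\lesssim E\cdot4^{-r}\cdot4^rV=EV .
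\end{equation}
By Cauchy--Schwarz, \eqref{first} and \eqref{second}, each $\PP_r$ contributes $O(\rho^C(BE)^{1/2}\sigma_1^{1-3/(2q)}V)$ to \eqref{goal}. We use this for the $O(\log(N/\sigma_1))$ values of $r$ with $2^r\le N^n/\sigma_1$. On the other sets $\PP_r$ we have $b_2\lesssim N^{-n}\sigma_1$, while $\sum_{R_P=R}b_1b_3\lesssim1$ by \eqref{single}. Together they contribute $O(\sigma_1V)$. Taking $q$ large in terms of $\delta$ proves \eqref{goal}.
\end{proof}

We can now prove Theorem \ref{main1}(i). Since $\tilde w_a\simeq w_a$, Section 2 shows that it is enough to check that $w_a$ is admissible.

Suppose first that $a_i=0$ for some $i$. By \eqref{cond}, all the other exponents exceed $1$. Then $w_a$ is a summable combination of indicators of lines parallel to the $i$-th axis, and Proposition \ref{chain} applies.

If all $a_i>0$, then \eqref{cond} holds for every nonempty $S$, with some margin $\eps_0>0$. We have
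\[
w_a\lesssim\sum_{N_1,\dots,N_n\in\{2,4,8,\dots\}}\ \prod_iN_i^{-a_i}\,\one_\cK,\qquad\cK=\Z^n\cap\prod_i[-N_i/2,N_i/2).
\]
Put $S_\lambda=\{i:\log N_i>\lambda\}$. By \eqref{BS},
\[
\log\Big((BE)^{1/2}\prod_iN_i^{-a_i}\Big)=\int_0^{\log N}\Big(\frac{|S_\lambda|-1+\lfloor|S_\lambda|/2\rfloor}2-\sum_{i\in S_\lambda}a_i\Big)d\lambda\le-\eps_0\log N .
\]
Choose $\eps$ with $C\eps<\eps_0$, then $L_0$, and then $L$. There are $O((\log N)^n)$ boxes with a given $N$, so the constants supplied by Proposition \ref{box} are summable. This proves (i).

\subsection{Proof of (ii)}
We use the test functions of \cite{MPTT1}. Let $\Gamma_1,\Gamma_2$ be the diagonal. We claim that for every $w$ and every $r\in\Z$,
\begin{equation}\label{lower}
\sup_{m\in\Sym(w)}\|T_m\|\gtrsim\sum_{k_1+k_2=r}w(k_1,k_2,0,\dots,0).
\end{equation}
We may assume $n=d=2$, by taking tensor products with a fixed smooth symbol and fixed functions in the other variables.

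Fix a nonzero $\psi\ge0$ in $C_c^\infty(\sqrt2,2\sqrt2)$ and a finite set $\mathcal C\subset\{k_1+k_2=r\}$. Put
\[
K(y)=\sum_{k\in\mathcal C}w(k)2^{r}\check\psi(2^{k_1}y_1)\check\psi(2^{k_2}y_2).
\]
A fixed multiple of $m=\hat K(\xi_1-\xi_2)$ belongs to $\Sym(w)$, and $T_m(f,f)(x)=\int f(x-y)f(x+y)K(y)\,dy$. Take $f(x)=e^{\pi i2^r\lambda x_1x_2}e^{-|x/s|^2}$. Rescale $x$ by $s$ and let $s\to\infty$. Dominated convergence and Fatou's lemma give
\[
\|T_m\|\gtrsim\Big|\int K(y)e^{2\pi i2^r\lambda y_1y_2}dy\Big|=\Big|\int_\R\check\psi(u)\psi(-\lambda u)\,du\Big|\sum_{k\in\mathcal C}w(k).
\]
As $\lambda\to\infty$, $\lambda$ times the last integral tends to $(\int\psi)^2$. So that integral is nonzero for some fixed $\lambda$, and \eqref{lower} follows.

If $a_1+a_2\le1$, the right side of \eqref{lower} is infinite for $w=w_a$ and $r=0$. The class $\Sym(w)$ is the unit ball of a Banach space. On that space, $m\mapsto\|T_m\|$ is homogeneous, quasi-subadditive, and lower semicontinuous by Fatou's lemma. If it were everywhere finite, Baire's theorem would make it bounded on $\Sym(w)$. Hence some $T_m$ is unbounded.

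Finally, for $|S|=2$ condition \eqref{cond} reads $a_i+a_j>1$. For $|S|=3$ it asks that the sum exceed $3/2$, which follows by adding three such inequalities. The proof of Theorem \ref{main1} is complete.

\section{Proof of Theorem \ref{main2}}

\subsection{Decomposition into chains}
Every finite chain $k^{(1)}<k^{(2)}<\cdots$ in $\Z^n$ is a union of $n$ strict chains. To see this, label each $k^{(r)}$ by a coordinate in which $k^{(r+1)}$ is larger, and label the last point arbitrarily. The points with label $i$ have distinct $i$-th coordinates. By Proposition \ref{chain}, the indicator of any finite chain is admissible with constant $n$.

Only finitely many scales occur in \eqref{adm}, so we may assume that $w$ is nonzero and finitely supported. Let $\eps>0$. Replace each $k$ by $\lceil w(k)/\eps\rceil$ mutually incomparable copies, and order copies of distinct points as in $\Z^n$. If $\eps$ is small, every antichain of this finite ordered set has at most $2\|w\|_{\mathcal A}/\eps$ elements.

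Dilworth's theorem \cite{Di} states that a finite ordered set whose antichains have at most $r$ elements is a union of $r$ chains. A chain contains at most one copy of each point. We thus obtain chains $\mathcal C_1,\dots,\mathcal C_r\subset\Z^n$ with
\[
w\le\eps\sum_{l=1}^r\one_{\mathcal C_l},\qquad\eps r\le2\|w\|_{\mathcal A}.
\]
Hence $w$ is admissible with constant $2n\|w\|_{\mathcal A}$.

\subsection{Conclusion}
The norm $\|\cdot\|_{\mathcal A}$ is translation invariant, so $\|\tilde w\|_{\mathcal A}\lesssim\|w\|_{\mathcal A}$. The upper bound now follows from Proposition \ref{reduction} and the endpoint argument after it.

For the last assertion, let $w(k)=w_0(k_1)$ or $w(k)=w_0(k_1-k_2)$. Both $k_1$ and $k_1-k_2$ are injective on antichains of $\Z^2$, so $\|w\|_{\mathcal A}\le\sum w_0$. If this sum is infinite, then the right side of \eqref{lower} is infinite for $r=0$ or $r=1$. The Baire argument above then gives an unbounded operator. This proves Theorem \ref{main2}.

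\end{document}
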